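# The holomorphic couch theorem for arbitrary Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortier Bourque determined the homotopy types of spaces of conformal embeddings between Riemann surfaces of finite topology. We remove the finiteness hypothesis on both surfaces and prove that these spaces are absolute neighbourhood retracts. When the target has finite topology and the image of the fundamental group is non-abelian, we also find the homeomorphism type: a point, an arc, or the Hilbert cube.

## 1. Results

Riemann surfaces are connected. A surface is *finite* if its fundamental group is finitely generated. A *conformal embedding* is an injective holomorphic map, and spaces of such maps carry the compact-open topology. A map is *trivial*, *cyclic* or *generic* if its image on $\pi_1$ is trivial, infinite cyclic or non-abelian.

**Previous results.** For finite $X$ and $Y$, Fortier Bourque [FB, Theorems 1.1, 1.2] obtained the homotopy types listed in Theorem A below. He found the homeomorphism type when the space contains a slit map [FB, Theorem 1.4]. Also for finite surfaces, Kahn, Pilgrim and Thurston [KPT] characterized when a conformal embedding exists. Masumoto and Shiba [MS] showed that the closed surfaces of the same genus into which a finite open surface embeds form a point or a Lipschitz ball in Teichmüller space. The analogue for topological embeddings of compact polyhedra is due to Yagasaki [Ya]. I know of no earlier extension of [FB] to infinite topology.

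Call two smooth orientation-preserving embeddings $X\to Y$ *equivalent* if they are smoothly isotopic on every compact subsurface of $X$. The *class* of a conformal embedding $h$ is the space of conformal embeddings equivalent to $h$.

**Theorem A.** *Let $X$ and $Y$ be arbitrary Riemann surfaces, and let $A$ be the class of a conformal embedding $h:X\to Y$. Then $A$ is a locally compact absolute neighbourhood retract (ANR). It is*

1. *compact and contractible if $h$ is generic;*
2. *homotopy equivalent to a circle if $h$ is cyclic and $Y$ is not a torus;*
3. *homotopy equivalent to $Y$ if $h$ is nontrivial and $Y$ is a torus;*
4. *homotopy equivalent to the unit tangent bundle $T^1Y$ if $h$ is trivial.*

*If $h$ is nontrivial, $A$ consists of all conformal embeddings homotopic to $h$. In particular, homotopic nontrivial conformal embeddings between any two Riemann surfaces are isotopic through conformal embeddings.*

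**Theorem B.** *If $X$ is arbitrary, $Y$ is finite and $h$ is generic, then $A$ is homeomorphic to a point, to $[0,1]$, or to the Hilbert cube $[0,1]^{\mathbb N}$.*

**Corollary C.** *For any domain $\Omega\subset\widehat{\mathbb C}$, the univalent meromorphic functions on $\Omega$ fixing three given points form a point or a Hilbert cube. The class $\mathcal S$ of normalized univalent functions on the disc is a Hilbert cube.*

The ANR property and Theorem B go beyond [FB] even for finite surfaces. I do not know whether Theorem B holds for infinite $Y$.

For trivial $h$, equivalence cannot be replaced by homotopy, here or in [FB]. Indeed, $z$ and $1/z$ are homotopic but non-isotopic embeddings of $\{1/2<|z|<2\}$ in $\mathbb C$. From the main theorem of [FB] we use only path-connectedness in the generic case.

**Method.** Exhaustion alone does not suffice, since an inverse limit of contractible compacta need not be path-connected. As in [FB], we fix the images of more and more points. The main step is to show that the possible images of any finite set form a set of positive reach. Its normals are residues of quadratic differentials on finite approximations of $X$, and we control these differentials uniformly by a rescaling argument.

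## 2. Topological set-up

Embeddings are smooth and orientation-preserving unless called quasiconformal. We use the following standard facts.

* **(T1)** Homotopic nontrivial embeddings of a compact connected surface are isotopic. (Cap off the boundary curves whose images bound discs, and apply [Ep].)
* **(T2)** Generic maps into a $\pi_1$-injective subsurface of $Y$ that are homotopic in $Y$ are homotopic in the subsurface.
* **(T3)** In a hyperbolic surface, the image of a trivial embedding lies in a disc. The image of a cyclic embedding lies in an annulus whose core generates the centralizer of the image of $\pi_1$.
* **(T4)** Let $P\subset X$ be finite and $Y\setminus h(P)$ hyperbolic. A conformal embedding $X\setminus P\to Y\setminus h(P)$ homotopic to $h$ extends over $P$ and agrees with $h$ there. Embeddings agreeing with $h$ on $P$ are isotopic rel $P$ on all compact subsurfaces if and only if their punctured restrictions are equivalent.

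The identification of $A$ with a homotopy class in Theorem A follows from (T1) once $A$ is known to be path-connected.

**Reduction to hyperbolic $Y$.** If $Y$ is $\widehat{\mathbb C}$, $\mathbb C$, $\mathbb C^*$ or a torus, then $\operatorname{Aut}_0(Y)$ acts simply transitively on $k$-tuples of distinct points, with $k=3,2,1,1$ respectively. Normalize maps and isotopies on a $k$-point set $P$. This gives $A\cong\operatorname{Aut}_0(Y)\times A'$, where $A'$ is the class of $h:X\setminus P\to Y\setminus h(P)$.

The new target is hyperbolic. The class $A'$ is cyclic if $h$ is trivial and $k=1$, and generic otherwise. Moreover $\operatorname{Aut}_0(Y)\simeq T^1Y$ for $k>1$, and $\operatorname{Aut}_0(Y)\cong Y$ for $k=1$. So Theorem A for $A'$ implies it for $A$.

From now on $Y$ is hyperbolic. If $X$ is compact then $A$ is a point, so we assume it is not.

Exhaust $X$ by interiors $X_n$ of compact connected subsurfaces with analytic boundary, with $\overline X_n\subset X_{n+1}$. We discard initial terms when convenient. Let $A_n$ be the class of $h|_{X_n}$.

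A *good subsurface* of $Y$ is $Y$ itself if $Y$ is finite, and otherwise the interior of a compact connected $\pi_1$-injective subsurface. Every compact set lies in a good subsurface.

Let $E_n$ be the path component of $h$ in the space of embeddings $\overline X_n\to Y$. For finite $P\subset X_n$, evaluation is a fibration from $E_n$ to the space $\operatorname{Conf}_P(Y)$ of injections $P\to Y$. Let $\Gamma_n(P)$ be its image on $\pi_1$.

**Lemma 1.** *The kernel of the surjection $\Gamma_n(P\cup\{x\})\to\Gamma_n(P)$ is the centralizer of $h_*\pi_1(X_n\setminus P,x)$ in $\pi_1(Y\setminus h(P))$. The group $\Gamma_n(P)$ is independent of $n$ for large $n$.*

*Proof.* The kernel consists of the tracks of $x$ under loops of embeddings fixing $P$. Such tracks lie in the centralizer. Conversely, if the centralizer is nontrivial, (T3) shows that all its elements are realized by dragging a disc, rotating an annulus, or rotating a disc about the single point $h(P)$.

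Each centralizer is the whole group, a maximal cyclic subgroup, or trivial, so the centralizers stabilize as $n$ grows. The groups $\Gamma_n(P)$ decrease, and the second claim follows by induction on $|P|$. ∎

Let $C_P$ be the cover of $\operatorname{Conf}_P(Y)$ given by the stable group. Write $c(P)$ for the configuration under $c\in C_P$. For large $n$, evaluation lifts to $L_P:E_n\to C_P$. By restriction, $L_P$ is also defined on $A_n$ and $A$. Put
$$B_P=L_P(A).$$
For one point and generic $h$, this is the "blob" of [FB].

By homotopy lifting, $L_Pe=L_Pe'$ if and only if $e,e'\in E_n$ are isotopic rel $P$. Together with (T4) and Lemma 1, this gives:

> **(∗)** The fibre of $L_P|_A$ through $f$ is the class of $f:X\setminus P\to Y\setminus f(P)$. The fibres of $C_{P\cup\{x\}}\to C_P$ and $B_{P\cup\{x\}}\to B_P$ over $L_Pf$ are the spaces $C_{\{x\}}$ and $B_{\{x\}}$ of this punctured class.

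Call $P$ *admissible* if $P\ne\emptyset$, and $|P|\ge2$ when $h$ is trivial. The punctured classes are then generic. Each $c\in C_P$ determines a homotopy class of maps $X_n\setminus P\to Y\setminus c(P)$. By (T1) and (T4), the conformal embeddings in it are exactly the $f\in A_n$ with $L_Pf=c$.

**Lemma 2.** *Let $P$ be admissible and $f_k\in A_{n_k}$, with $n_k\to\infty$. If $L_Pf_k$ stays in a compact set, or if $h$ is generic, then a subsequence converges to an element of $A$. Thus $L_P|_A$ is proper and $B_P$ is closed. If $h$ is generic, $A$ is compact and connected.*

*Proof.* Fix $x\in P$. If $h$ is generic, lift the $f_k$ to the universal covers, equivariantly for $h_*$. By the Schwarz lemma, two fixed non-commuting deck transformations move $\tilde f_k(\tilde x)$ a bounded distance. So under either hypothesis, $f_k(x)$ stays in a compact set.

Montel's theorem gives a holomorphic limit. It is nonconstant, because an essential loop cannot collapse, or because two points stay apart. It is injective by Hurwitz's theorem. It lies in $A$ because $C^1$-close embeddings of a compact surface are isotopic.

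Suppose $h$ is generic and $A$ is the union of two disjoint nonempty compact sets. By the identity theorem they are a positive distance $\delta$ apart in the uniform metric on $\overline X_1$. Pick a map in each. By [FB, Theorem 1.2], their restrictions to $X_n$ are joined by a path of conformal embeddings into a large good subsurface. This path contains a map at distance at least $\delta/3$ from both sets. A limit of these maps gives a contradiction. ∎

## 3. Tools for finite surfaces

Let $S$ and $Z$ be finite hyperbolic surfaces. Let $Q(Z)$ be the space of integrable holomorphic quadratic differentials that are real on the ideal boundary, with the $L^1$ norm. It is the cotangent space of the finite-dimensional (reduced) Teichmüller space, under the pairing $\operatorname{Re}\int\mu q$.

A *Teichmüller embedding* $f:S\to Z$ of dilatation $K\ge1$ has the form $x+iy\mapsto Kx+iy$ in natural coordinates of nonzero $\varphi\in Q(S)$ and $q\in Q(Z)$. Both differentials are nonnegative on the ideal boundary, and $f$ omits only finitely many points and horizontal arcs. We call $q$ its *terminal differential*. If $K=1$, then $f$ is a *slit map* and $\varphi=f^*q$.

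We use three known results.

* **(F1)** (Ioffe [Io]; [FB, 3.2, 3.4, 3.6].) A generic homotopy class of quasiconformal embeddings contains one of least dilatation, which is conformal or Teichmüller. In any homotopy class, a $K$-quasiconformal embedding homotopic to a Teichmüller embedding of dilatation $K$ is Teichmüller, with the same dilatation and differentials.
* **(F2)** ([FB, Lemma 5.4 and the proof of Lemma 8.8].) Let $Z_j\to Z$ in Teichmüller space. Let $q_j$ be unit-norm terminal differentials of Teichmüller embeddings $S\to Z_j$ in a fixed generic homotopy class. Then a subsequence converges to a terminal differential of a Teichmüller embedding $S\to Z$ in that class.
* **(F3)** Let $f$ be a slit map and $G$ a homotopic quasiconformal embedding. Let $G_{11}$ be the upper left entry of $dG$ in natural coordinates. Then $\int_S|G_{11}||\varphi|\ge\|\varphi\|$.

Fact (F3) is the length inequality in the proof of [FB, Theorem 3.6]; that part of the proof works for any finite dilatation of $G$. It is obtained by averaging the fact that the $G$-image of a horizontal arc of length $L$ has horizontal variation at least $L-O(1)$.

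Let $J_G$ be the Jacobian of $G$ in natural coordinates. Since $\|\varphi\|=\|q\|$, (F3) gives
$$\int_S\bigl(J_G-2|G_{11}|+1\bigr)|\varphi|+\int_{Z\setminus G(S)}|q|\le0.\tag{1}$$
Where $G$ is conformal, the first integrand equals $H(G^*q,\varphi)$, where
$$H(\psi,\varphi)=\min_\pm\bigl|\sqrt\psi\pm\sqrt\varphi\bigr|^2\ \ge\ \frac{|\psi-\varphi|^2}{2(|\psi|+|\varphi|)}.$$

Next let $\Psi:Z\to Z'$ be a quasiconformal homeomorphism with Beltrami coefficient $\mu$. Suppose $\Psi\circ f$ is homotopic to a conformal embedding $g$. Apply (F3) and Cauchy–Schwarz to $\Psi^{-1}\circ g$:
$$\|q\|\le\int_{Z'}|\nabla(x\circ\Psi^{-1})|^2=\int_Z\frac{\bigl|1-\mu q/|q|\bigr|^2}{1-|\mu|^2}\,|q|.$$
This rearranges to an inequality of Reich–Strebel type:
$$\operatorname{Re}\int_Z\frac{\mu q}{1-|\mu|^2}\le\int_Z\frac{|\mu|^2|q|}{1-|\mu|^2}.\tag{2}$$

Fix a generic homotopy class of quasiconformal embeddings of $S$, and let the target $Z$ vary in Teichmüller space. Let $u(Z)$ be half the logarithm of the least dilatation. This distance function is also studied in [KPT, MS].

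**Lemma 3.**

(a) *The function $u$ is Lipschitz. On $\{u>0\}$ it is $C^1$, and $du$ is the unit-norm terminal differential.*

(b) *Let $Z_t$ be a smooth family over an open set $O\subset\mathbb R^d$, and let $M=\{t:u(Z_t)=0\}$. Suppose $a\notin M$ is the centre of an open ball that is relatively compact in $O$ and meets $M$. Then there are a point $t_*\in M$ nearest to $a$ and a slit map $S\to Z_{t_*}$ whose terminal differential pulls back to a nonnegative multiple of the covector $\langle a-t_*,\cdot\rangle$.*

*Proof.* (a) Composing with Teichmüller homeomorphisms shows that $u$ is $1$-Lipschitz for the Teichmüller distance $d_T$. On $\{u>0\}$, the unit-norm terminal differential $q_Z$ is unique by (F1), since the Beltrami coefficient determines it. It is continuous by (F2).

Undo the stretch along $q_Z$ to get a surface $Z_0$ with $u(Z_0)=0$. Then $u\le d_T(Z_0,\cdot)$, with equality at $Z$. By Earle's theorem [Ea] (after doubling, if there is ideal boundary), $d_T(Z_0,\cdot)$ has derivative $q_Z$ at $Z$. Hence $du=q_Z$ wherever $u$ is differentiable. A Lipschitz function whose derivative agrees almost everywhere with a continuous form is $C^1$.

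(b) Let $t_\lambda$ minimize the $C^1$ function $|t-a|^2+\lambda u(Z_t)^2$ on the closed ball. Then $|t_\lambda-a|\le\operatorname{dist}(a,M)$, so $t_\lambda$ is an interior point. If $t_\lambda\in M$, criticality would give $t_\lambda=a$, which is impossible. So $u>0$ at $t_\lambda$, and $a-t_\lambda=\lambda u\nabla u$. As $\lambda\to\infty$, a subsequence tends to a nearest point of $M$. Apply (F2). ∎

**Moving punctures.** Choose disjoint holomorphic charts around punctures $y_p$, $p\in P$. Move $y$ to a nearby $y'$ by the map $w\mapsto w+\chi_p(w)(y_p'-y_p)$, where $\chi_p$ is a bump function equal to $1$ near $y_p$. The Beltrami coefficient is $(y_p'-y_p)\bar\partial\chi_p+O(|y'-y|^2)$.

Let $r_p$ be the residue of $q$ at $y_p$ in these charts, and set
$$\nu(q)=(-\bar r_p)_{p\in P}\in\mathbb C^P.$$
By the Cauchy–Green formula, the linear term pairs with $q$ to give $\pi\langle\nu(q),y'-y\rangle$, in the real Euclidean inner product.

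## 4. Multipliers form a normal family

In this section and the next, $P$ is admissible, $c\in B_P$, and $A$ has more than one point. Use charts as above to identify a neighbourhood of $c$ with a polydisc in $\mathbb C^P$.

Let $\mathcal K\subset A$ be the preimage of a small closed ball about $c$; if $h$ is generic, take $\mathcal K=A$. In both cases $\mathcal K$ is compact. Choose good subsurfaces $Y_n$ containing the charts and $g(\overline X_n)$ for all $g\in\mathcal K$.

A *multiplier of level $n$* is a pair $(f,q)$ such that $f\in A_n$, the map $f:X_n\setminus P\to Y_n\setminus f(P)$ is a slit map for $q$, and $\nu(q)\neq0$.

**Lemma 4.** *Let $a\notin B_P$ be close to $c$, and let $b\in B_P$ be a nearest point. There are multipliers $(f_k,q_k)$, of levels tending to infinity, such that $f_k$ converges to an element of $A$ over $b$ and $\nu(q_k)\to a-b$.*

*Proof.* Replacing $a$ by $(a+b)/2$ makes $b$ the unique nearest point. Apply Lemma 3(b) to $S=X_n\setminus P$ and the family $y\mapsto Y_n\setminus y$. Its set $M$ contains $b$. By Lemma 2, $M$ does not contain $a$ for large $n$, and the resulting slit maps $f_n$ subconverge in $A$. The limit lies over a nearest point, hence over $b$.

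If $\nu(q_n)=0$, then $f_n:X_n\to Y_n$ is a slit map without the punctures. It is homotopic to $g|_{X_n}$ for any $g\in A$ over $b$. But $g(X_n)$ is not dense in $Y_n$, which contradicts (F1). So $\nu(q_n)\ne0$, and we rescale $q_n$. ∎

Now let $(f_k,q_k)$ be any multipliers of levels $n_k\to\infty$, with $f_k\to f\in A$ and $L_Pf=c$. Put $\varphi_k=f_k^*q_k$.

**Cut-offs.** Let $D$ be a union of disjoint closed coordinate discs $D_p$ centred at the points $p\in P$. Let $d$ be the uniform distance on a fixed $\overline X_N$, large enough to define $L_P$ and to contain all discs under discussion in its interior.

Suppose $g\in A_{n_k}$ maps into $Y_{n_k}$ and $d(g,f)\le\varepsilon$, with $\varepsilon$ small and $k$ large. On each coordinate disc we can write $g=f_k\circ(z+v)$ with $v$ small and holomorphic.

A *cut-off* $G$ of $g$ is obtained by replacing $v$, on each $D_p$, by a $C^1$-small function that equals $v$ near $\partial D_p$ and vanishes near $p$. Then $G$ is an embedding isotopic to $g$, with the same image. The points $L_PG$ and $L_Pf_k$ are near $c$ and lie over the same configuration, so they coincide. By (T2), inequality (1) applies to $f_k$ and $G$.

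**Lemma 5.** *The map $f$ is not isolated in $A$. After multiplying the $q_k$ by positive constants, a subsequence of $\varphi_k$ converges on $X\setminus P$ to a nonzero holomorphic differential $\varphi$ with at most simple poles at $P$.*

*Proof.* **Step 1: an energy bound.** Let $D^+$ be a union of slightly larger open discs, and normalize so that $\int_{D^+}|\varphi_k|=1$. For small $\varepsilon$, each $g$ as above has a $2$-quasiconformal cut-off $G$ with $G(D)\subset f_k(D^+)$. On $D$,
$$J_G-2|G_{11}|+1\ge J_G-G_{11}^2\ge-J_G.$$
So (1) gives
$$\int_{X_{n_k}\setminus D}H(g^*q_k,\varphi_k)\le1.\tag{3}$$

**Step 2: paths of definite size.** For small $\varepsilon$ and large $k$, there is a path of conformal embeddings $X_{n_k}\to Y_{n_k}$ that starts at $f_k$ and leaves the $\varepsilon$-ball about $f$.

If $h$ is generic, join $f_k$ to a fixed element of $A\setminus\{f\}$, using (T2) and [FB, Theorem 1.2]. Otherwise $f_k(X_{n_k})$ lies in an annulus or a disc in $Y_{n_k}$. Rotate it conformally through a full turn, about the image of a point of $P$ in the disc case. Then a point traces an essential loop, or a derivative winds once around $0$. So the path leaves the ball.

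Stop each path when it first reaches distance $\varepsilon$ from $f$. By Lemma 2, the endpoints subconverge to some $g_*\in A$ with $d(g_*,f)=\varepsilon$. In particular, $f$ is not isolated.

**Step 3: normality.** Suppose $(\varphi_k)$ is not normal at a point $z_*\in X\setminus D$. Take a coordinate disc $\{|z|<3\}$ centred at $z_*$, and choose $N$ and $\varepsilon$ so that $|v|\le1$ on $\{|z|\le2\}$.

By Marty's criterion, we may pass to a subsequence none of whose subsequences is normal at $z_*$. Pass to a further one along which the endpoints in Step 2 converge to $g_*$. Let $l\ge0$ be the order of vanishing of $f^{-1}\circ g_*-\mathrm{id}$ at $z_*$. It is finite because $g_*\ne f$.

The Zalcman–Pang lemma for holomorphic functions (see [Za]) says the following. For any $\alpha\ge0$, after passing to a subsequence, there are $z_k\to z_*$ and positive $\eta_k\to0$ such that
$$\psi_k(w)=\eta_k^{\alpha}\,\varphi_k(z_k+\eta_kw)$$
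converges locally uniformly to a nonconstant entire function $\psi$. We take $\alpha=2l+5$.

Consider $\max_{|z-z_k|\le\eta_k}|v|$ along the $k$-th path. It starts at $0$. At the endpoint it is at least a positive constant times $\eta_k^l$, by Cauchy's estimate for the $l$-th derivative. So the path contains a map $g_k=f_k\circ(z+v_k)$ for which this maximum equals $\eta_k^{l+2}$. Put
$$V_k(w)=\eta_k^{-l-2}\,v_k(z_k+\eta_kw).$$
The maximum of $|V_k|$ is $1$ on $|w|=1$ and at most $\eta_k^{-l-2}$ on $|w|=1/\eta_k$. By the three circles theorem, $|V_k(w)|\le|w|^{l+2}$ in between. Hence a subsequence converges to a nonzero *polynomial* $V$.

Put $\tau_k=\eta_k^{l+1}$. At $z=z_k+\eta_kw$ with $|w|\le1$,
$$\eta_k^\alpha\,(g_k^*q_k-\varphi_k)=\psi_k(w+\tau_kV_k)(1+\tau_kV_k')^2-\psi_k(w)=\tau_k\bigl(\psi'V+2\psi V'+o(1)\bigr).$$
Both $g_k^*q_k$ and $\varphi_k$ are $O(\eta_k^{-\alpha})$ there. By (3), the lower bound for $H$, and the identity $\eta_k^{2-\alpha}\tau_k^2=\eta_k^{-1}$, the quantity
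$$\eta_k^{-1}\int_{|w|<1}\bigl|\psi'V+2\psi V'+o(1)\bigr|^2$$
is bounded. Therefore $\psi'V+2\psi V'=0$, so $\psi V^2$ is a nonzero constant. The polynomial $V$ then has no zeros, so it is constant. Thus $\psi$ is constant, a contradiction.

**Step 4: the limit.** The sequence is locally bounded on $D^+\setminus P$ and normal off $D$. Since $X\setminus P$ is connected, a subsequence converges on it to a holomorphic $\varphi$. By the maximum principle, $z\varphi_k$ converges uniformly near each $p\in P$, where $z$ is a coordinate centred at $p$. Hence $\int_{D^+}|\varphi|=1$. ∎

## 5. Positive reach

The limit $\varphi$ may have no poles. For that case we need an exact second-order computation, in the spirit of the coefficient inequalities of Teichmüller and Jenkins.

Let $\varphi_0=\kappa\,(d(z^m))^2$, where $\kappa>0$ and $m\in\{1,\frac32,2,\dots\}$. Let $\psi$ be holomorphic and uniformly close to $\varphi_0$ on $\{\frac12<|z|<2\}$. Let $v$ be holomorphic on $\{|z|<2\}$ with small supremum norm $\|v\|$. Define
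$$W(z)=\int_z^{z+v(z)}\sqrt\psi\,dz,\qquad \beta(\psi,v)=\frac1{2i}\oint_{|z|=1}\overline W\,dW-\operatorname{Im}\oint_{|z|=1}W\sqrt\psi\,dz.$$
The two integrands defining $\beta$ do not depend on the sign of the root.

**Lemma 6.**

(a) *If $m>1$, then $\beta(\varphi_0,v)>0$ for all small $v\neq0$.*

(b) *If $\psi$ is holomorphic and zero-free on $\{|z|<2\}$, then $\beta(\psi,v)=\int_{|z|<1}|W'|^2$.*

(c) *Let $m=1$ and $\psi=\psi_0+r/z$, with $r$ small and $\psi_0$ holomorphic and close to $\varphi_0$ on $\{|z|<2\}$. Then, with a uniform constant $C$,*
$$\beta(\psi,v)\ge-2\pi\operatorname{Re}\bigl(r\,v(0)\bigr)-C|r|\,\|v\|^2.$$

*Proof.* (a) We may take $\kappa=1$. On the unit circle, write $W=(z+v)^m-z^m=\sum_{j\in\mathbb Z}c_jz^{m+j}$. Then
$$\beta=\pi\sum_j(m+j)|c_j|^2-2\pi m\operatorname{Re}c_{-2m}.$$
Write $z+v=(z-s)e(z)$, with $s$ small and $e$ holomorphic and close to $1$. Expanding $z^m(1-s/z)^me^m$ gives $|c_{-j}|\le C|s|^j$ for $j\ge1$, and $|c_{-1}|\ge|s|/2$.

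The weight of $|c_{-1}|^2$ is $m-1\ge\frac12$. Negative weights occur only for $j\le-2$, and $2m\ge3$. Thus
$$\beta\ge\pi\sum_{j\ge0}(m+j)|c_j|^2+\tfrac{\pi}{8}|s|^2-C|s|^3.$$
If $\beta\le0$, then $s=0$ and all $c_j$ vanish, so $v=0$.

(b) This follows from the theorems of Stokes and Cauchy.

(c) The function $R(\psi,v)=\beta(\psi,v)+\operatorname{Im}\oint\psi v\,dz$ is real-analytic near $(\varphi_0,0)$ in the supremum norms. For every $\psi$, it vanishes at $v=0$ together with its first $v$-derivative. Hence
$$|R(\psi,v)-R(\psi_0,v)|\le C|r|\,\|v\|^2.$$
Finally, $R(\psi_0,v)\ge0$ by (b), and $\operatorname{Im}\oint\psi v\,dz=2\pi\operatorname{Re}(r\,v(0))$. ∎

**Proposition 7.** *Every point of $\mathbb C^P$ close enough to $c$ has a unique nearest point in $B_P$. Consequently $B_P$ is an ANR.*

*Proof.* The second statement follows from the first: the nearest-point map is a continuous local retraction, and being an ANR is a local property [Han].

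Suppose points $a_k\to c$ have distinct nearest points $b_k$ and $b_k'$. Then
$$\frac{\langle a_k-b_k,\ b_k'-b_k\rangle}{|a_k-b_k|\,|b_k'-b_k|^2}=\frac1{2|a_k-b_k|}\to\infty.$$
Choose $g_k'\in A$ over $b_k'$. By Lemma 4, we can choose $g_k\in A$ over $b_k$ and a multiplier $(f_k,q_k)$ of level $n_k>k$ with two properties. First, $f_k$ is within $|b_k'-b_k|/k$ of $g_k$ on $\overline X_k$. Second, the vectors $\nu_k=\nu(q_k)$ and $\delta_k=b_k'-L_Pf_k$ satisfy
$$\frac{\langle\nu_k,\delta_k\rangle}{|\nu_k|\,|\delta_k|^2}\to\infty.\tag{4}$$
Note that $|\delta_k|\sim|b_k'-b_k|$. After passing to a subsequence, $f_k$ and $g_k$ converge to some $f\in A$ over $c$. Normalize the $q_k$ and take $\varphi$ as in Lemma 5.

**Case 1: $\varphi$ has a pole.** Then $|\nu_k|$ is bounded below. Move the punctures from $L_Pf_k$ to $b_k'$, using fixed bump functions supported in $f_k(D^+)$ for all large $k$. This carries $f_k$ to the homotopy class of the conformal embedding $g_k'$. Since $\int_{f_k(D^+)}|q_k|=1$, inequality (2) gives $\pi\langle\nu_k,\delta_k\rangle\le C|\delta_k|^2$. This contradicts (4).

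**Case 2: $\varphi$ has no pole.** Choose new disjoint coordinate discs $\{|z|<3\}$ centred at the points $p\in P$, in which $\varphi=\kappa_p(d(z^{m_p}))^2$. Let $D_p=\{|z|\le1\}$. For $g\in A$ near $f$ and large $k$, write $g=f_k\circ(z+v_p)$ near $D_p$. We claim that
$$\sum_{p\in P}\beta(\varphi_k,v_p)\le0.\tag{5}$$

Let $\zeta=x+iy$ be a local natural coordinate for $\varphi_k$ near $\partial D_p$. Let $\chi$ be a fixed smooth function on $D_p$ that equals $1$ near $\partial D_p$ and $0$ for $|z|\le\frac34$. Use the cut-off $G$ for which $f_k^{-1}\circ G$ is $\zeta\mapsto\zeta+\chi W$. This does not depend on the choice of $\zeta$.

Write $\omega=\chi W=\omega_1+i\omega_2$. Then $G_{11}=1+\partial_x\omega_1>0$, and on $D_p$ the integrand of (1) is
$$(\partial_y\omega_2-\partial_x\omega_1)\,dx\wedge dy+d\omega_1\wedge d\omega_2=d\Bigl(\tfrac1{2i}\,\bar\omega\,d\omega-\operatorname{Im}(\omega\,d\zeta)\Bigr).$$
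Its integral over $D_p$ is $\beta(\varphi_k,v_p)$. All other contributions to (1) are nonnegative, so (5) holds.

Let $k\to\infty$ in (5) with $g$ fixed. We obtain
$$\sum_p\beta(\varphi,\,f^{-1}\circ g-\mathrm{id})\le0.$$
By Lemma 6(a) and (b), every term is nonnegative, so every term vanishes. Since $f$ is not isolated, (a) forces $m_p=1$ for all $p$. By (b), $f^{-1}\circ g$ is a translation near each $D_p$, for every $g\in A$ near $f$.

In particular, $f$ is isolated in its $L_P$-fibre. This fibre is connected, by (∗) and Lemma 2, so it equals $\{f\}$. By properness, $g_k'\to f$.

Thus $g_k^{-1}\circ g_k'$ is a translation of size $O(|\delta_k|)$ near each $D_p$. So $v_p=f_k^{-1}\circ g_k'-\mathrm{id}$ has norm $O(|\delta_k|)$. The residue of $\varphi_k$ at $p$ is $f_k'(p)$ times the residue of $q_k$ at $f_k(p)$, and
$$f_k'(p)\,v_p(0)=(\delta_k)_p+O(|\delta_k|^2).$$
Now (5) for $g=g_k'$ and Lemma 6(c) give
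$$0\ge2\pi\langle\nu_k,\delta_k\rangle-C|\nu_k|\,|\delta_k|^2.$$
This again contradicts (4). ∎

## 6. Proof of Theorem A

Let $P=P'\cup\{x\}$ be a minimal admissible set. Thus $P'$ is empty if $h$ is nontrivial, and is a single point $x'$ otherwise. Write $B=B_P$ and $C=C_P$. We know that $B$ is an ANR; this is obvious if $A$ is a point.

**Proposition 8.** *The inclusion $B\to C$ is a homotopy equivalence. The space $C$ is homotopy equivalent to a point, a circle, or $T^1Y$, according as $h$ is generic, cyclic, or trivial.*

*Proof.* **The space $C$.** By Lemma 1, $C$ is a bundle over $C_{P'}$, which is a point or $Y$. The fibre is the cover of $Y\setminus c(P')$ associated with a centralizer. It is a disc if $h$ is generic and an annulus otherwise. The annulus is a punctured disc if $h$ is trivial or winds around a cusp of $Y$.

In these last two cases, $B$ contains a neighbourhood of the puncture of each fibre, uniformly over compact subsets of the base. This is shown by the following *small embeddings*, with $\lambda\in\mathbb C^*$ small.

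* In the cusp case, lift $h$ to $\tilde h:X\to\mathbb D^*$ and project $\lambda\tilde h$ to $Y$. This lies in $A$ by (T1).
* In the trivial case, lift $h$ to $\tilde h:(X,x')\to(\mathbb D,0)$ and project $\lambda\tilde h$ by a universal covering $(\mathbb D,0)\to(Y,y)$. This lies in $A$ by (T3), since any two embeddings of a closed disc are isotopic.

In the trivial case, the small embeddings also lift a punctured tubular neighbourhood of the diagonal of $Y^2$ to $C$. The lift is a homotopy equivalence on each fibre, so $C\simeq T^1Y$.

It remains to deform any compact $\Lambda\subset C$ into $B$ while fixing $\Lambda\cap B$. The inclusion is then a weak equivalence of ANRs, hence a homotopy equivalence.

**A compact region.** Choose loops at $x$ in $X_1\setminus P'$: two with non-commuting images if $h$ is generic, and otherwise one with nontrivial image in $Y\setminus h(P')$. Each $c\in C$ determines based homotopy classes for their images. Let $\ell(c)$ be the largest hyperbolic length of the corresponding geodesic loops at $c(x)$ in $Y\setminus c(P')$. The function $\ell$ is continuous. For $0<r<R$, the set $\{r\le\ell\le R\}$ is compact over compact subsets of the base.

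For a large good subsurface $Y^*\supset h(\overline X_n)$, let $C^*\subset C$ be the component over $\operatorname{Conf}_P(Y^*)$ containing $L_Ph$. Define $\ell^*\ge\ell$ on $C^*$ using $Y^*$ in place of $Y$. It has the same compactness property. Let $u(c)$ be the function of Lemma 3 for $X_n\setminus P\to Y^*\setminus c(P)$, which is well defined by (T2).

By pushing points, there is a $\tau$, independent of $n$ and of sufficiently large $Y^*$, such that $\Lambda\subset C^*$ and $u\le\tau$ on $\Lambda$. By the quasiconformal Schwarz lemma on $X_1\setminus P'$, the bound $u\le\tau$ implies $\ell^*\le R$, with $R$ also independent of $n$ and $Y^*$.

Let $\Sigma$ be the compact part of $\{r\le\ell\le R\}$ over the projection of $\Lambda$. Choose $r$ so small that $\Lambda\subset\Sigma$ and $\Sigma\cap\{\ell=r\}\subset B$. The latter set is empty if the fibres have no puncture.

Since $B$ is a closed ANR, some neighbourhood $U$ of $B$ deforms in $C$ into $B$, rel $B$. By Lemma 2, we can fix $n$ with $\Sigma\cap L_P(A_n)\subset U$. Then take $Y^*$ so large that it also contains $g(\overline X_n)$ for all $g\in A$ over $\Sigma$.

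Now $u=0$ on $B\cap\Sigma\cap C^*$. The set $\Sigma^*=\{c\in\Sigma\cap C^*:u(c)\le\tau\}$ is compact, and the zeros of $u$ in it lie in $U$. So $\Sigma^*\cap\{u\le\varepsilon\}\subset U$ for some $\varepsilon>0$.

**The flow.** Where $u>0$, its derivative along the fibre is nonzero. Otherwise the terminal differential has no pole at $c(x)$. We then get a Teichmüller embedding $X_n\setminus P'\to Y^*\setminus c(P')$ of dilatation greater than $1$. It is homotopic to a conformal embedding, namely $h$ or a small embedding. This contradicts (F1).

So there is a smooth vector field on $C^*$, tangent to the fibres, along which $u$ does not increase, which decreases $u$ at rate at least $1$ on $\{u\ge\varepsilon\}$, and which vanishes on $\{u\le\varepsilon/2\}$. Trajectories from $\Lambda$ cannot cross $\{\ell=r\}$, so they stay in $\Sigma^*$. At time $\tau$ they lie in $U$. Points of $\Lambda\cap B$ do not move. ∎

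**Passing to the limit.** Take $P=P_1\subset P_2\subset\cdots$, adding one point at a time, with dense union. Write $B_j=B_{P_j}$ and $L_j=L_{P_j}$. By properness and density, $A=\varprojlim B_j$.

The bonding maps $p_j:B_{j+1}\to B_j$ are proper surjections of locally compact ANRs. Their fibres are compact contractible ANRs, by (∗) and Propositions 7 and 8 applied to the punctured classes.

Such maps are fine homotopy equivalences [Hav]. This means that there are maps $s_j:B_j\to B_{j+1}$ and homotopies $p_js_j\simeq\mathrm{id}$ and $s_jp_j\simeq\mathrm{id}$ whose tracks, measured in $B_j$, are as small as we wish. Choose complete metrics making each $p_j$ $1$-Lipschitz. Fix $\varepsilon>0$ and make these tracks smaller than $\varepsilon2^{-j}$.

As $k\to\infty$, the maps $s_k\cdots s_j$ converge uniformly in each coordinate to a map $\sigma_j:B_j\to A$, and $\sigma_j=\sigma_{j+1}s_j$. Concatenating homotopies shows that $L_j\sigma_j\simeq\mathrm{id}$, with tracks of diameter $O(\varepsilon2^{-j})$. We also have
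$$\sigma_jL_j=\sigma_{j+1}(s_jp_j)L_{j+1}\simeq\sigma_{j+1}L_{j+1},$$
with tracks of diameter $O(\varepsilon2^{-j})$ in $B_j$. Concatenating these for $j,j+1,\dots$ gives $\sigma_jL_j\simeq\mathrm{id}_A$, with the same bound in $B_j$.

So each $L_j$ is a homotopy equivalence. Moreover, in a product metric, $A$ is dominated by ANRs through arbitrarily small homotopies. Any separable metric space with this property is an ANR [Han, Theorem 7.2]. Lemma 2 and Proposition 8 now give Theorem A. ∎

## 7. Proof of Theorem B

### Sets of positive reach

A *normal* to a closed set $B\subset\mathbb R^d$ at $b$ is a vector $\nu$ with $\langle\nu,b'-b\rangle\le O(|b'-b|^2)$ for $b'\in B$ near $b$. Normals form a convex cone.

Suppose nearest points in $B$ are locally unique. Then locally $\langle\nu,b'-b\rangle\le C|\nu||b'-b|^2$ with a uniform $C$, and limits of normals are normals. Also $\operatorname{dist}(\cdot,B)$ is $C^1$ just outside $B$, and its gradient is a normal at the nearest point [Fe, Theorem 4.8]. We need two consequences for such $B$.

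**(R1)** *If the normal cone at $b$ contains no line, then near $b$ the set $B$ is a $d$-manifold with boundary.*

Indeed, there is an open cone of directions pairing negatively with all nonzero normals near $b$. Outside $B$, the distance to $B$ decreases in these directions, so short segments in these directions cannot leave $B$. Thus $b$ is an interior point, or $B$ is locally a Lipschitz epigraph.

**(R2)** *If $d=2$ and $B$ has empty interior, then $B$ locally embeds in $\mathbb R$.*

By (R1), every normal cone contains a line. At a non-isolated point $b$ this line is unique, being perpendicular to any limit of chords. So the lines at nearby points are close to it. By the uniform inequality, projection along that line is injective on $B$ near $b$.

### Normals in Teichmüller space

Now let $Y$ be finite and $h$ generic, so that $Y_n=Y$. For finite $P\subset X$, possibly empty, let $T_P$ be the Teichmüller space of $Y\setminus h(P)$. Let $M_P^n\subset T_P$ be the closed set of surfaces into which $X_n\setminus P$ embeds conformally in the marked homotopy class. Put $M_P=\bigcap_nM_P^n$.

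By the compactness argument of Lemma 2, $M_P$ is the corresponding set for $X\setminus P$. Moving the punctures defines an immersion $C_P\to T_P$, under which $B_P$ is the preimage of $M_P$. By (T1) and Lemma 1, forgetting $P$ maps $M_P$ onto $M_\emptyset$.

For $Z\in M_P$, let $\mathcal N(Z)\subset Q(Z)$ be the set of nonzero limits of terminal differentials $q_k$ of slit maps
$$f_k:X_{n_k}\setminus P\to Z_k,\qquad Z_k\to Z,\quad n_k\to\infty,$$
in the marked homotopy class. Write $F_q$ for the horizontal foliation of $q$, and $\operatorname{EL}$ for extremal length.

**Lemma 9.**

(a) *If $Z\in\partial M_P$, then $\mathcal N(Z)\ne\emptyset$.*

(b) *If $q\in\mathcal N(Z)$, all conformal embeddings $g:X\setminus P\to Z$ in the marked class have the same $g^*q$, and their images have full measure.*

(c) *If $q\in\mathcal N(Z)$, then $\operatorname{EL}(F_q,Z')\le\|q\|$ for all $Z'\in M_P$.*

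(d) *The set $\mathcal N(Z)\cup\{0\}$ is a convex cone.*

*Proof.* Use coordinates $t$ near $Z$ given by smooth compactly supported Beltrami coefficients $\mu_t=\sum t_i\mu_i$.

(a) There are $Z_k\in\partial M_P^{n_k}$ tending to $Z$, with $n_k\to\infty$. Each receives a slit map, by (F1) and (F2). Take a limit of the unit-norm terminal differentials.

(b) The differentials $f_k^*q_k$ have bounded norm, so they subconverge to some $\varphi$. Apply (1) to $G=g$, viewed as a map into $Z_k$. Its dilatation $K_k$ tends to $1$, and
$$J_G-2|G_{11}|+1\ge-(K_k-1)J_G.$$
So the negative part of the first integral tends to $0$. Fatou's lemma gives
$$\int H(g^*q,\varphi)+\int_{Z\setminus g(X\setminus P)}|q|=0.$$

(c) The surface $X_{n_k}\setminus P$ embeds conformally in $Z'$, smoothly up to the boundary. Extremal length does not increase under such embeddings, so $\operatorname{EL}(F_{q_k},Z')\le\|f_k^*q_k\|=\|q_k\|$ [FB, Lemmas 7.4–7.6]. Pass to the limit using continuity of the Hubbard–Masur correspondence [HM].

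(d) If $q\in\mathcal N(Z)$, passing to the limit in (2) gives $\operatorname{Re}\int\mu_tq\le C|t|^2$ for small $t\in M_P$. So $q$ is a normal to $M_P$.

Conversely, let $a$ be a small nonzero normal at $Z$, so that $Z$ is its unique nearest point in $M_P$. Apply Lemma 3(b) to the decreasing sets $M_P^n$. The resulting nearest points converge to $Z$, so $a\in\mathcal N(Z)$. Thus $\mathcal N(Z)\cup\{0\}$ is the normal cone. ∎

### Case I: $Y\in\partial M_\emptyset$

Take $q\in\mathcal N(Y)$, and let $\varphi=g^*q$ be the common pull-back for $g\in A$. Choose $x$ with $\varphi(x)\neq0$. At most two conformal germs at $g(x)$ fix that point and preserve $q$. So the connected fibres of $L_{\{x\}}$ are points, and $A\cong B_{\{x\}}$.

Suppose $B_{\{x\}}$ has an interior point. Then $A$ contains a family $g_t$, $|t|<\delta$, parametrized by a natural coordinate of $g_t(x)$. Continue analytically along paths avoiding the zeros of $\varphi$. For each $z$ with $\varphi(z)\ne0$, this shows that $t\mapsto g_t(z)$ is a local isometry into the regular part of $(Y,|q|)$.

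Hence $g_0(z)$ is at distance at least $\delta$ from the zeros of $q$, the punctures and the ideal boundary. Since $Y$ is hyperbolic, at least one of these exists. So $g_0(X)$ does not have full measure, contradicting Lemma 9(b).

By (R2), the compact contractible ANR $A$ locally embeds in $\mathbb R$. It is therefore a point or an arc.

### Case II: $Y$ is an interior point of $M_\emptyset$

Let $P\ne\emptyset$ and $c\in B_P$, with image $Z\in M_P$.

*Every $q\in\mathcal N(Z)$ has $\nu(q)\ne0$.* Otherwise $q\in Q(Y)$. Filling punctures does not increase extremal length, so Lemma 9(c) gives $\operatorname{EL}(F_q,\cdot)\le\|q\|$ on $M_\emptyset$. But a slight horizontal stretch of $Y$ stays in $M_\emptyset$ and violates this bound.

Suppose $\nu\neq0$ and $-\nu$ are both normal to $B_P$ at $c$. Normalize the differentials of Lemma 4 to have unit norm, and take limits. After rescaling, this gives $q^\pm\in\mathcal N(Z)$ with $\nu(q^\pm)=\pm\nu$. By Lemma 9(d) and the previous paragraph, $q^++q^-=0$.

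Put $q=q^+$. Both $q$ and $-q$ are nonnegative on the ideal boundary, so that boundary is empty. By [GM, Theorem 5.1],
$$\operatorname{EL}(F_q,Z')\operatorname{EL}(F_{-q},Z')\ge\|q\|^2,$$
with equality only on the Teichmüller geodesic of $q$. On that geodesic the two factors are $K^{\pm1}\|q\|$. So Lemma 9(c) forces $M_P=\{Z\}$.

The connected set $B_P$ is then $\{c\}$. By Lemma 9(b), any two elements of $A$ differ near $p\in P$ by a germ that fixes $c(p)$ and preserves $q$. There are only finitely many such germs, so $A$ is a point.

Hence, if $A$ is not a point, no normal cone of any $B_P$ contains a line. By (R1), each $B_j$ of Section 6 is a compact $2j$-manifold with boundary.

Let $\alpha,\alpha':[0,1]^d\to A$ be continuous. Choose $j>d$ so large that the fibres of $L_j$ are small. Using a collar and general position, approximate $L_j\alpha$ and $L_j\alpha'$ by maps into $B_j$ with disjoint images. Compose these with $\sigma_j$, constructed with $\varepsilon$ so small that $L_j\sigma_j$ keeps the images disjoint. This approximates $\alpha$ and $\alpha'$ by maps with disjoint images.

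By Toruńczyk's theorem [To], a compact contractible ANR with this property for every $d$ is a Hilbert cube. This proves Theorem B. ∎

**Proof of Corollary C.** All embeddings of a plane domain in $\widehat{\mathbb C}$ are equivalent, by the Schoenflies theorem. So are all embeddings of $\mathbb D$ in $\mathbb C$. The map $f\mapsto f/f(1/2)$ identifies $\mathcal S$ with the univalent functions satisfying $f(0)=0$ and $f(1/2)=1$.

By the reduction in Section 2, each space in the corollary is therefore a generic class whose target is a thrice-punctured sphere. Then $T_\emptyset$ is a point, so Case II applies. Finally, $\mathcal S$ is not a point. ∎
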